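\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Absence of a weak disorder phase for coupled KPZ equations}
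\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-component KPZ systems with a triangular quadratic coupling, driven by Gaussian noise that is white in time and has a smooth, compactly supported spatial covariance. Power counting suggests that above two dimensions these systems have a weak disorder phase, as the scalar equation does. We show that this is false. After a linear change of variables, the coupling is described by one number $g$. If $g>1/4$ and $d\ge7$ then, however weak the noise, every positive exponential moment of the centred second component grows exponentially in time, and its Cole--Hopf transform is not comparable to a solution of the heat equation, even up to polynomial factors. The threshold $1/4$ is the constant in Hardy's inequality. It cannot be lowered: for every $g\le1/4$ there is a noise covariance for which the system has a stationary solution with exponential moments.
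\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this article, we ask whether the weak disorder phase of the Kardar--Parisi--Zhang (KPZ) equation survives when several interfaces interact. The coupled KPZ equations on $\R^d$,
\begin{equation}\label{e:coupled}
\partial_th^i=\tfrac12\Delta h^i+\tfrac12\sum_{j,k}\Gamma^i_{jk}\,\nabla h^j\cdot\nabla h^k+\beta\xi^i\;,\qquad \Gamma^i_{jk}=\Gamma^i_{kj}\;,
\end{equation}
extend the growth model of \cite{KPZ}. Systems of this form describe drifting lines and interacting interfaces \cite{EK,Bar} and underlie nonlinear fluctuating hydrodynamics \cite{Spo}. Their solution theory in dimension one was developed in \cite{FH}.

The scaling that preserves the linear part of \eqref{e:coupled} multiplies $\Gamma$ by $\eps^{d/2-1}$. For $d\ge3$ every choice of $\Gamma$ is therefore irrelevant, and one expects that at small $\beta$ the nonlinearity does no more than renormalise a few constants. For one component this is well established. If $v$ denotes the growth velocity, then $e^{h-vt}$ has bounded moments \cite{IS,Bol,MSZ}. Its Green's function is asymptotically the product of the heat kernel and two stationary fields \cite{Sin,Var06,CCM}, a fact recently extended to the whole weak disorder regime of the lattice model \cite{JL}. Its large-scale fluctuations are of Edwards--Wilkinson type \cite{MU,DGRZ,CNN,LZ}, as are those of the stochastic Burgers equation with Gaussian invariant measure \cite{CGT}. It is known that this phase can be lost at arbitrarily small $\beta$ if the noise has long-range correlations \cite{Lac} or heavy tails \cite{Var07}. Whether it exists for all systems \eqref{e:coupled} with short-range Gaussian noise has, to our knowledge, remained open.

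We show that it does not. The obstruction is already present for two components with $\Gamma^1_{12}=\Gamma^1_{22}=0$, so that $h^1$ is an ordinary KPZ interface and the system is solved by two successive Cole--Hopf transforms. Suppose that $\Gamma^1_{11}$ and $\Gamma^2_{22}$ are non-zero, and set $\phi=\Gamma^1_{11}h^1$ and $h=\Gamma^2_{22}h^2+\Gamma^2_{12}h^1$. After redefining the noises and subtracting a linear function of time from $\phi$, we obtain
\begin{equation}\label{e:system}
\begin{aligned}
\partial_t\phi&=\tfrac12\Delta\phi+\tfrac12|\nabla\phi|^2+\beta\xi_1-\tfrac12\beta^2R(0)\;,\\
\partial_th&=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\tfrac g2|\nabla\phi|^2+\beta\xi_2\;,
\end{aligned}
\end{equation}
where $R$ is the spatial covariance of $\xi_1$ and
\[
g=\frac{\Gamma^2_{11}\Gamma^2_{22}+\Gamma^2_{12}\Gamma^1_{11}-(\Gamma^2_{12})^2}{(\Gamma^1_{11})^2}\;.
\]
The condition $g>\frac14$ reads $4\Gamma^2_{11}\Gamma^2_{22}>(2\Gamma^2_{12}-\Gamma^1_{11})^2$, and so defines an open set of triangular couplings. We allow any correlation between the two noises.

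\begin{assumption}\label{a:noise}
Let $W_1,W_2$ be independent space-time white noises on $\R\times\R^d$, and let $\rho\ge0$ be smooth, radial, supported in $\{|x|\le\frac12\}$ and of integral one. For some $\sigma_1,\sigma_2\in\R$, one has $\xi_1=\rho*W_1$ and $\xi_2=\rho*(\sigma_1W_1+\sigma_2W_2)$, with convolutions in space. We set $R=\rho*\rho$.
\end{assumption}

For small $\beta$, the first equation has a stationary solution $\phi=\log Z$, recalled in Section~\ref{s:drift}, and we always use this solution. We solve the second equation by the Feynman--Kac formula. Write $P_t$ for the heat kernel, $\bE^{s,y}_{t,x}$ for the expectation over a Brownian bridge $X$ from $(s,y)$ to $(t,x)$, and $V=\frac g2|\nabla\phi|^2$. Then
\[
e^{h(t,x)}=\int e^{h_0(y)}\cZ(0,y;t,x)\,dy\;,\qquad \cZ(s,y;t,x)=P_{t-s}(x-y)\,\bE^{s,y}_{t,x}\,e^{\cH(X)}\;,
\]
where $\cH(X)=\int_s^t(V+\beta\xi_2)(r,X_r)\,dr$.

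Let $Q=[-\frac12,\frac12]^d$ and let $(\cF_t)$ be the filtration of the noise. We call $h_0\colon\R^d\to[-\infty,\infty)$ \emph{admissible} if it is $\cF_0$-measurable and, almost surely, it is bounded below on $Q$ and $\sup_{|x|\le r}h_0^+(x)$ is finite and $o(r)$ as $r\to\infty$. Examples are the flat condition $h_0=0$ and the droplet $h_0=\log\1_Q$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $d\ge7$ and $g>\frac14$, and let Assumption~\ref{a:noise} hold. There exists $\beta_0>0$ such that, for every $\beta\in(0,\beta_0)$, there is $v\in\R$ with the following properties for every admissible $h_0$.
\begin{enumerate}
\item[(i)] One has $h(t,0)/t\to v$ in probability.
\item[(ii)] For every $\eps>0$ there exists $\delta>0$ such that, for all large $t$,
\[
\P\bigl(h(t,0)\ge(v+\delta)t\bigr)\ge e^{-\eps\delta t}\;.
\]
In particular, $\liminf_{t\to\infty}\frac1t\log\E\,e^{\gamma(h(t,0)-vt)}>0$ for every $\gamma>0$.
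\end{enumerate}
\end{theorem}

This is not only an effect of rare realisations: it is also visible in a typical sample, on the diffusive scale. Set
\[
m_t(k)=\int_{k+Q}e^{h(t,x)-vt}\,dx\;,\qquad\Lambda_t=\{k\in\Z^d:|k|\le\sqrt t\}\;.
\]

\begin{theorem}\label{t:typical}
In the setting of Theorem~\ref{t:main}, one has for every $K>0$
\begin{equation}\label{e:typical}
\limsup_{t\to\infty}\P\Bigl(\max_{k\in\Lambda_t}m_t(k)\ge t^K\Bigr)\ge\limsup_{t\to\infty}\frac1{|\Lambda_t|}\sum_{k\in\Lambda_t}\P\bigl(m_t(k)\ge t^{-K}\bigr)\;.
\end{equation}
In particular, there is no $K$ such that, with probability tending to one, $t^{-K}\le m_t(k)\le t^K$ for all $k\in\Lambda_t$.
\end{theorem}

For comparison, take the scalar equation in weak disorder, with flat or droplet data and $K>d/2$. Then the left-hand side of \eqref{e:typical} is $0$ by Markov's inequality, while the right-hand side is $1$ by the local limit theorem.

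Both theorems follow from the fact that a suitable fluctuation of $\xi_1$ raises $h$ by an arbitrarily large multiple of its cost. To state this, write
\[
\cL(s,y;t,x)=\int_Q\int_Q\log\cZ(s,y+z;t,x+z')\,dz\,dz'\;.
\]
Let $\P_N$ be the law under which $W_1-\beta^{-1}\lambda\1_{[-N,0]\times4Q}$ and $W_2$ are independent white noises. Here $\lambda$ depends only on $d$ and $\rho$, and is fixed in Lemma~\ref{l:slope}. By the Cameron--Martin formula,
\begin{equation}\label{e:cost}
\E\bigl[(d\P_N/d\P)^2\bigr]=e^{\kappa N}\;,\qquad\kappa=4^d\lambda^2\beta^{-2}\;.
\end{equation}

\begin{theorem}\label{t:amp}
In the setting of Theorem~\ref{t:main}, for every $K>0$ there exist integers $T$ and $M$ such that, as $N\to\infty$ along multiples of $M$,
\[
\P_N\bigl(\cL(-N,0;TN,0)\ge v(T+1)N+KN\bigr)\to1\;.
\]
\end{theorem}

The mechanism is as follows. Under $\P_N$, the interface $\phi$ has at time $0$ a peak with height of order $N$. This peak spreads into a parabolic cap on which $\nabla\phi\approx-x/t$. A path $x(t)$ that stays on the cap should gain, compared to the usual free energy $vt$, about
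\[
\frac12\int\Bigl(g\,\frac{|x(t)|^2}{t^2}-|\dot x(t)|^2\Bigr)\,dt\;.
\]
For paths issued from the origin, Hardy's inequality shows that this is never positive if $g\le\frac14$. If $g>\frac14$, the path $x(t)=\sqrt{Nt}\,e_1$ gains $\frac12(g-\frac14)N\log T$ between times $N$ and $TN$, whereas the cost of the peak does not depend on $T$.

To beat that cost, $\log T$ has to be at least of order $\beta^{-2}$. The gain per unit time is then exponentially small in $\beta^{-2}$. It has to be detected on top of $v$, for which we have no formula. We do this by comparing the polymer on the cap directly with the one that defines $v$. The factorisation of the scalar Green's function identifies the environment on the cap as a stationary solution with a small drift. We then shear the noise, as Bakhtin and Dow \cite{BD} did to prove differentiability of shape functions, and expand in the drift. The first order vanishes by symmetry. The second order is controlled by a bound for greedy lattice animals in the spirit of \cite{CGGK,Mar}.

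\begin{remark}\label{r:sharp}
The threshold cannot be lowered. If $g\le\frac14$, then $g=\theta(1-\theta)$ for some real $\theta$. Taking $\xi_2=\theta\xi_1$, one checks that $h=\theta\phi+vt$ with $v=\frac\theta2\beta^2R(0)$ solves \eqref{e:system}. Then $e^{h-vt}=Z^\theta$ is stationary and, for small $\beta$, integrable. So Theorem~\ref{t:main}(ii) and Theorem~\ref{t:typical} both fail for this solution.
\end{remark}

\begin{remark}
The assumption $d\ge7$ is needed in Lemma~\ref{l:drift}, where we differentiate $Z$ twice in its drift. We expect the results to hold for all $d\ge3$, but do not prove this. Our theorems exclude weak disorder in the sense of bounded moments and of the local limit theorem. They do not show that the variance of $h(t,0)$ diverges, nor do they describe the fluctuations of spatial averages of $h$. We also leave open the existence of a weak disorder phase for $g\le\frac14$ with a general noise covariance.
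\end{remark}

\subsubsection*{Structure of the article}

Section~\ref{s:stat} studies the dependence of the stationary solution on a drift and derives a priori bounds on the polymer associated with $h$. Section~\ref{s:amp} contains the proof of Theorem~\ref{t:amp}. We deduce Theorems~\ref{t:main} and~\ref{t:typical} from it in Section~\ref{s:proofs}.

\section{Analysis of the stationary solution}\label{s:stat}

\subsection{Notations and conventions}

We write $\|\cdot\|_p$ for the norm in $L^p(\P)$, and $\bE$, $\bP$ for averages over Brownian paths. Constants $C$ may depend on $d,\rho,\sigma_1,\sigma_2,g$ and on the exponents involved, but not on $\beta$ or on time horizons. Throughout, $g>\frac14$, and $\beta\le\frac14$ is small enough for the statements already proved to apply. Relations involving $\cZ$ hold almost surely for each choice of the spatial arguments, and hence for almost every choice, which is all that we use.

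The law of $W=(W_1,W_2)$ is invariant under translations, under the reflection $x\mapsto-x$, and under the shears $(\mathcal S_wW)(t,x)=W(t,x+wt)$. Non-zero translations are ergodic.

Let $\cG_r$ be generated by the restriction of $W_1$ to $[-r,r]^{1+d}$. If $Y$ is a function of $W_1$, let $Y_{[r]}$ be its value after the noise outside this box has been resampled. Then
\[
\|Y-\E[Y|\cG_r]\|_p\le\|Y-Y_{[r]}\|_p\le2\|Y-\E[Y|\cG_r]\|_p\;.
\]
We measure the size and the locality of $Y$ by the norm
\[
[Y]_p=\|Y\|_p+\sup_{r\ge1}r^{1/8}\|Y-Y_{[r]}\|_p\;.
\]
H\"older's inequality gives $[YY']_p\le[Y]_{2p}[Y']_{2p}$. Minkowski's inequality gives, for a probability measure $\nu$ and $1\le s\le p$,
\begin{equation}\label{e:mink}
\Bigl[\Bigl(\int|Y_a|^s\,\nu(da)\Bigr)^{1/s}\Bigr]_p\le2\sup_a\,[Y_a]_p\;.
\end{equation}

\subsection{Stationary solutions with a drift}\label{s:drift}

For $u\in\R^d$, set
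\[
Z^u(t,x)=\lim_{T\to\infty}\bE\exp\Bigl(\beta\int_0^T\xi_1(t-s,x+us+B_s)\,ds-\tfrac12\beta^2R(0)T\Bigr)\;,\qquad A^u=\nabla\log Z^u\;.
\]
Thus $Z=Z^0$ and $V=\frac g2|A^0|^2$. Directly from the definition,
\begin{equation}\label{e:shear}
Z^u(t,x+wt)=Z^{u+w}(t,x)\circ\mathcal S_w\;,
\end{equation}
so the law of $Z^u(t,\cdot)$ does not depend on $u$ or $t$.

For $d\ge3$ and small $\beta$, the limit exists in $L^2$, is positive, and has negative moments of all orders; see \cite[Thm~1.3]{CCM} or \cite[Prop.~2.3]{DGRZ}. These moments are bounded uniformly in small $\beta$. Indeed, splitting the noise into two independent parts exhibits $Z$ at a given $\beta$ as a conditional expectation of $Z$ at any larger value, so Jensen's inequality applies.

\begin{lemma}\label{l:drift}
Let $d\ge7$, $p\ge2$ and $\ell\in\N$. For small $\beta$, the field $A^u$ is twice continuously differentiable in $u$ with values in $L^p(\P)$, and
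\[
[\partial_u^m\partial_x^\alpha A^u(t,x)]_p\le C\beta\;,
\]
uniformly over $m\le2$, $|\alpha|\le\ell$, $|u|\le1$ and $(t,x)\in[0,1]\times Q$. The same holds for $Z^u-1$ in place of $A^u$.
\end{lemma}

\begin{proof}
We start with $Z^u-1$. The $n$th term in its Wiener chaos expansion is $\beta^n$ times the iterated integral of
\[
f_n(s,y)=\int\prod_{j=1}^nP_{s_j}(z_j-z_{j-1}-us_j)\,\rho(x+z_j-y_j)\,dz\;,\qquad z_0=0\;,
\]
against $\prod_jW_1(t-t_j,y_j)$, where $s_j>0$ and $t_j=s_1+\dots+s_j$. Derivatives in $x$ fall on the factors $\rho$. Derivatives in $u$ fall on the heat kernels, and for $m\le2$ and $|u|\le1$,
\[
(1+s+|z|)^{1/8}\,|\partial_u^mP_s(z-us)|\le C(1+s)^{9/8}P_{2s}(z-us)\;.
\]
On the support of the integrand, $\mathfrak d=1+t_n+\max_j|y_j|$ is at most $C\prod_j(1+s_j+|z_j-z_{j-1}|)$. With $X_s=x+us+\sqrt2B_s$, we therefore have
\[
\mathfrak d^{1/8}\,|\partial_u^m\partial_x^\alpha f_n|\le C^n\prod_j(1+s_j)^{9/8}\;\bP\bigl(|X_{t_j}-y_j|\le1\text{ for all }j\bigr)\;.
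\]
We square this, integrate over $y$, and introduce an independent copy $X'$ of $X$. By the Markov property, $\bP(|X_{t_j}-X'_{t_j}|\le2\text{ for all }j)\le C^n\prod_j(1+s_j)^{-d/2}$. Hence
\[
\int\mathfrak d^{1/4}\,|\partial_u^m\partial_x^\alpha f_n|^2\,dy\,ds\le C^n\Bigl(\int_0^\infty(1+s)^{\frac94-\frac d2}\,ds\Bigr)^n\le C^n\;,
\]
since $d\ge7$.

Subtracting the conditional expectation given $\cG_r$ restricts the kernel to a set on which $\mathfrak d\ge r$. By hypercontractivity, the $[\,\cdot\,]_p$ norm of the differentiated $n$th term is thus at most $(C\beta)^n$, which is summable for small $\beta$. The same bounds yield the stated differentiability.

The negative moments now give $[1/Z^u]_p\le C$. The claim for $A^u=\nabla Z^u/Z^u$ follows from the quotient rule, since each resulting term contains at least one derivative of $Z^u$.
\end{proof}

By Sobolev embedding, we can and do use versions of $A^u(t,x)$ that are continuous in $(u,x)$. For $|u|\le\frac12$ and $0<\eta\le\frac12$, we write
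\[
S^{u,\eta}(t,x)=\eta^{-1}\sup_{|u'-u|\le\eta}|A^{u'}(t,x)-A^u(t,x)|\;.
\]

These fields also describe the slope of a solution issued from a point. The Green's function of the equation for $Z$ is $P_t(x-y)\Theta(y;t,x)$, where
\[
\Theta(y;t,x)=\bE^{0,y}_{t,x}\exp\Bigl(\beta\int_0^t\xi_1(s,X_s)\,ds-\tfrac12\beta^2R(0)t\Bigr)\;.
\]
We use the following factorisation from \cite[Sec.~2.2]{CCM}. For $d\ge3$ and small $\beta$, there is a random variable $\hat Z$ with the law of $Z(0,0)$ such that, for every fixed $x$,
\begin{equation}\label{e:factor}
e_t(x):=\Theta(0;t,x)-\hat Z\,Z(t,x)\to0\quad\text{in }L^1(\P)\text{ as }t\to\infty\;.
\end{equation}

\begin{lemma}\label{l:green}
Let $q=(y-x)/t$ and $\Theta=\Theta(y;t,x)$. The law of $(\Theta,\nabla_x\Theta,A^q(t,x))$ does not depend on $x$ or $y$. For small $\beta$ one has $\|\Theta\|_2+\|\nabla_x\Theta\|_2\le C$ and
\[
\lim_{\eps\to0}\limsup_{t\to\infty}\P(\Theta<\eps)=0\;,\qquad\lim_{t\to\infty}\|\nabla_x\Theta-\Theta A^q(t,x)\|_1=0\;.
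\]
\end{lemma}

\begin{proof}
A translation and the shear $\mathcal S_{-q}$ reduce everything to $x=y=0$, by \eqref{e:shear}. With $b,b'$ independent bridges from $(0,0)$ to $(t,0)$,
\[
\E\,\Theta(0;t,x)\Theta(0;t,x')=\bE\exp\Bigl(\beta^2\int_0^tR\bigl(b_s-b_s'+\tfrac st(x-x')\bigr)\,ds\Bigr)\;.
\]
The derivatives of order at most four of this expression at $x=x'$ are bounded by $C\,\bE(1+J)^4e^{C\beta^2J}$, where $J$ is the time during which $|b-b'|\le1$. On either half of $[0,t]$, a bridge has a bounded density with respect to Brownian motion. The Cauchy--Schwarz inequality and Khas'minskii's lemma then bound this quantity uniformly in $t$. Thus $\|\partial_x^\alpha\Theta\|_2\le C$ for $|\alpha|\le2$.

It follows that $\|\nabla^2e_t(x)\|_1\le C$. Taylor's formula gives, for every $\delta>0$,
\[
\|\nabla e_t(0)\|_1\le C\delta^{-1}\max_{x\in\{0,\delta e_1,\dots,\delta e_d\}}\|e_t(x)\|_1+C\delta\;,
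\]
where $e_1,\dots,e_d$ is the standard basis. So $\nabla e_t(0)\to0$ in $L^1$ by \eqref{e:factor}. Consequently $\nabla\Theta-\Theta A^0=\nabla e_t-e_tA^0$ tends to zero in probability. It is bounded in $L^{3/2}$, so it tends to zero in $L^1$. The bound on $\P(\Theta<\eps)$ follows from \eqref{e:factor} and the positivity of $Z$ and $\hat Z$.
\end{proof}

\subsection{A priori bounds}

We need to average these fields along a polymer that depends on them in an unknown way. An \emph{animal} is a finite subset of $\Z^{1+d}$ that contains the origin and is connected for the $\ell^\infty$ adjacency. For a stationary field $F$, set
\[
\Xi(F)=\sup_{\cA}\frac1{|\cA|}\sum_{(n,k)\in\cA}\int_n^{n+1}\sup_{x\in k+Q}|F(t,x)|\,dt\;,
\]
where the supremum runs over all animals.

\begin{lemma}\label{l:animal}
Let each of $F,F'$ be one of the fields $|A^u|$, $|\partial_uA^u|$, $|\partial_u^2A^u|$, $S^{u,\eta}$, with possibly different parameters $|u|\le\frac12$ and $\eta\le\frac12$. For small $\beta$, one has $\|\Xi(F)\|_4\le C\beta$ and $\|\Xi(FF')\|_4\le C\beta^2$.
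\end{lemma}

\begin{proof}
Set $D=d+1$ and $p=32D^2$. For a function $Y$ of $W_1$ with translates $(Y_z)_{z\in\Z^D}$, we claim that
\begin{equation}\label{e:animal}
\Bigl\|\sup_\cA\frac1{|\cA|}\sum_{z\in\cA}|Y_z|\Bigr\|_4\le C[Y]_p\;.
\end{equation}

This implies the lemma. Indeed, bound $\sup_{x\in Q}F(t,x)$ by a $W^{1,2d+1}$ norm. In the case of $S^{u,\eta}$, take the norm of $(x,\zeta)\mapsto\eta^{-1}(A^{u+\eta\zeta}-A^u)(t,x)$ on $Q\times\{|\zeta|\le1\}$. By Lemma~\ref{l:drift} and \eqref{e:mink}, the result is a variable $Y(t)$ with $[Y(t)]_{2p}\le C\beta$. We then apply \eqref{e:animal} to $\int_0^1Y(t)\,dt$ and to $\int_0^1Y(t)Y'(t)\,dt$.

To prove \eqref{e:animal}, suppose first that $Y$ is $\cG_r$-measurable for an integer $r\ge1$ and that $\|Y\|_p\le1$. Given $a\ge1$, call $z$ bad if $|Y_z|>a$, and let $N_E$ be the number of bad sites in a set $E$. The lattice splits into $J=(2r+1)^D$ classes, within each of which the $Y_z$ are independent. H\"older's inequality therefore gives
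\[
\E\,e^{N_E/J}\le\exp(2a^{-p}|E|)\;.
\]

Let $\ell=\lceil a^{p/(2D)}\rceil$. An animal with at most $k\ell$ sites is covered by a walk from the origin with at most $2k\ell$ steps. Record the position of this walk every $\ell$ steps and round it to $\ell\Z^D$. This shows that the animal lies in one of $e^{Ck}$ fixed sets, each with at most $Ck\ell^D$ sites. Since $\ell^Da^{-p}\le C$, a union bound gives, for $s\ge0$,
\[
\P\bigl(N_\cA\ge J(Ck+s)\text{ for some }\cA\text{ with }|\cA|\le k\ell\bigr)\le e^{-k-s}\;.
\]
Summing over $k$, we see that the supremum of $N_\cA/|\cA|$ over animals with at least $\ell$ sites has $L^4$ norm at most $CJ/\ell$. Smaller animals contain no bad site, except on an event of probability at most $C\ell^Da^{-p}\le Ca^{-p/2}$. Altogether,
\[
\Bigl\|\sup_\cA N_\cA/|\cA|\Bigr\|_4\le1\wedge CJa^{-p/(2D)}\;.
\]
Integrating over $a$, we bound the left-hand side of \eqref{e:animal} by $CJ^{2D/p}\le Cr^{1/16}$.

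A general $Y$ is the sum of $\E[Y|\cG_1]$ and of the increments $\E[Y|\cG_{2^{j+1}}]-\E[Y|\cG_{2^j}]$, $j\ge0$. These increments have $L^p$ norm at most $C2^{-j/8}[Y]_p$, and summing over $j$ gives \eqref{e:animal}.
\end{proof}

For a path $X$, let $\cN(X)$ be the number of cells $[n,n+1]\times(k+Q)$ met by its graph. If the graph meets $\{0\}\times Q$, these cells form an animal, so that
\begin{equation}\label{e:path}
\int|F(s,X_s)|\,ds\le\Xi(F)\,\cN(X)\;.
\end{equation}
For a Brownian motion of duration $t\ge1$, or a bridge of duration $t\ge1$ with endpoints in $Q$,
\begin{equation}\label{e:cells}
\bE\,e^{a\cN(X)}\le e^{C(1+a^2)t}\;,\qquad a\ge0\;.
\end{equation}
Indeed, for Brownian motion $\cN\le C(t+n)$, where $n$ counts the successive displacements by one unit. Their durations $\tau$ are i.i.d.\ with $\bE e^{-\theta\tau}\le Ce^{-\sqrt\theta/C}$. Hence $\bP(n\ge k)\le e^{\theta t}(Ce^{-\sqrt\theta/C})^k$, and it suffices to take for $\theta$ a large multiple of $1+a^2$. A bridge is split into its two halves as before.

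The next bound is used to join pieces of polymer.

\begin{lemma}\label{l:glue}
Let $t-s\ge1$ and $x,y\in\R^d$. There is a random variable $G$, with $\|G\|_p\le C\sqrt{t-s}$ for every $p$, such that for $y'\in y+Q$ and $x'\in x+Q$,
\[
\log\cZ(s,y';t,x')\ge-C(t-s)-\frac{|x-y|^2}{t-s}-G\;.
\]
The same holds with $V$ replaced by any non-negative potential.
\end{lemma}

\begin{proof}
Since $V\ge0$, Jensen's inequality bounds the left-hand side from below by
\[
\log P_{t-s}(x'-y')+\beta\,\bE^{s,y'}_{t,x'}\int_s^t\xi_2(r,X_r)\,dr\;.
\]
The last term is a centred Gaussian field in $(y',x')$ which, together with its first derivatives, has variance at most $C(t-s)$. Take for $G$ the supremum of its absolute value, and use Sobolev embedding.
\end{proof}

For $M\in\N$, let $\mu_M$ be the average over $z,z'\in Q$ of the polymer measures on paths from $(0,z)$ to $(M,z')$, that is, of the probability measures proportional to $e^{\cH}\,d\bP^{0,z}_{M,z'}$. For a field $F$, we write
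\[
\mu_M\langle F\rangle=\int\!\!\int_0^MF(s,X_s)\,ds\,\mu_M(dX)\;.
\]

\begin{lemma}\label{l:polymer}
One has $\E|\cL(0,0;M,0)|\le CM$ and, for every stationary field $F$,
\[
\E\,\mu_M\langle|F|\rangle\le CM\|\Xi(F)\|_2\;.
\]
\end{lemma}

\begin{proof}
Fix $z,z'\in Q$, and let $\bE$ refer to the corresponding bridge. By the Cauchy--Schwarz inequality, \eqref{e:path} and \eqref{e:cells},
\[
\log\bE\,e^{\cN+\cH}\le CM\bigl(1+\Xi(V)^2\bigr)+\tfrac12\log^+\bE\,e^{2\beta\int\xi_2}\;.
\]
Since $\E\,\bE\,e^{2\beta\int\xi_2}\le e^{CM}$, Lemma~\ref{l:animal} shows that the right-hand side has $L^2$ norm at most $CM$. On the other hand, $\log\bE\,e^\cH\ge\beta\,\bE\int\xi_2$, which is a centred Gaussian variable with variance at most $CM$. This proves the first claim.

By Jensen's inequality, the mean of $\cN$ under the polymer measure is at most $\log\bE\,e^{\cN+\cH}-\log\bE\,e^\cH$. So $\|\mu_M(\cN)\|_2\le CM$, and the second claim follows from \eqref{e:path}.
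\end{proof}

Since $Q$ has unit volume, the Chapman--Kolmogorov equation and Jensen's inequality give
\begin{equation}\label{e:super}
\cL(s,y;t,x)\ge\cL(s,y;r,z)+\cL(r,z;t,x)\;,\qquad s<r<t\;.
\end{equation}
We can therefore define the finite constant
\begin{equation}\label{e:v}
v=\lim_{n\to\infty}\tfrac1n\E\cL(0,0;n,0)\;.
\end{equation}
By reflection symmetry, $\cL(0,0;n,nw)$ and $\cL(n,nw;2n,0)$ have the same law. Their negative parts are integrable by Lemma~\ref{l:glue}, and their sum is at most $\cL(0,0;2n,0)$. Kingman's theorem then shows that, for every $w\in\R^d$, almost surely
\begin{equation}\label{e:kingman}
\tfrac1n\cL(0,0;n,nw)\to v(w)\le v\;,
\end{equation}
where $v(w)$ is deterministic and $v(0)=v$.

\section{The main amplification theorem}\label{s:amp}

The proof of Theorem~\ref{t:amp} relies on two lemmas, which are proved at the end of this section. The first one concerns a polymer moving with velocity $w$ on an interface whose slope is within $\eta$ of $q$. With $u=q+w$, define
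\[
V^{q,w,\eta}=\tfrac g2\Bigl(|A^0+q|^2+2(A^0+q)\cdot(A^u-A^0)-2\eta\,|A^0+q|\,(1+S^{u,\eta})\Bigr)\;.
\]
Using $|b|^2\ge|b_0|^2+2b_0\cdot(b-b_0)$ with $b_0=A^0+q$, we see that at every space-time point
\begin{equation}\label{e:hull}
\tfrac g2|b|^2\ge V^{q,w,\eta}\qquad\text{for all }b\in\operatorname{conv}\{q'+A^{q'+w}:|q'-q|\le\eta\}\;.
\end{equation}

\begin{lemma}\label{l:tilt}
For $|q|,|w|,\eta\le\beta$ and $M\in\N$,
\[
\E\,\mu_M\langle V^{q,w,\eta}-V\rangle\ge M\Bigl(\tfrac g2|q|^2-C\beta\bigl(|q|^2+|w|^2+\eta\bigr)\Bigr)\;.
\]
\end{lemma}

The second lemma identifies $\nabla\phi$ on the cap. Let $\tilde W$ agree with $W$ at positive times and be an independent white noise at negative times. Under $\P_N$, it is a standard white noise independent of $\cF_0$. Write $\tilde A^q$ for the field $A^q$ built from $\tilde W$.

\begin{lemma}\label{l:slope}
There are constants $\lambda$ and $C_0$, depending only on $d$ and $\rho$, such that the following holds for small $\beta$ and every fixed $T$. As $N\to\infty$, the distance from $\nabla\phi(t,x)$ to
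\[
\operatorname{conv}\bigl\{q'+\tilde A^{q'}(t,x):|q'+x/t|\le C_0N/t\bigr\}
\]
tends to zero in $\P_N$-probability, uniformly over $(4C_0+32)N\le t\le TN$ and $|x|^2\le2Nt$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:amp}]
We bound $\cL$ from below along a piecewise linear path that goes out along a parabola and then comes back. Fix an integer $T_1\ge(C_0+4)/\beta+2/\beta^2$. Let $T>2T_1$ be an even integer, to be chosen at the end, and set
\[
r_i=\sqrt i\quad(T_1\le i\le T/2)\;,\qquad r_i=\sqrt{2/T}\,(T-i)\quad(T/2\le i\le T)\;.
\]
The $i$th segment, for $T_1\le i<T$, joins $(iN,r_iNe_1)$ to $((i+1)N,r_{i+1}Ne_1)$. We attach to it the parameters
\[
w_i=(r_{i+1}-r_i)e_1\;,\qquad q_i=-\frac{r_i}i\,e_1\;,\qquad\eta_i=\frac{C_0+4}i\;.
\]
They satisfy $|q_i|^2\le1/i$ and $|w_i|^2\le2/i$, so $|q_i|$, $|w_i|$ and $\eta_i$ are all at most $\beta$. For $i<T/2$ we have, more precisely,
\begin{equation}\label{e:hardy}
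|q_i|^2=\frac1i\;,\qquad|w_i|^2\le\frac1{4i}\;.
\end{equation}
A point $(t,x)$ on the $i$th segment satisfies $|x|^2\le Nt$ and $|q_i+x/t|\le(|q_i|+|w_i|)/i\le3/i$. Hence, for every fixed $z\in\R^d$ and all large $N$,
\begin{equation}\label{e:geom}
|x+z|^2\le2Nt\;,\qquad\Bigl|q_i+\frac{x+z}t\Bigr|+\frac{C_0N}t\le\eta_i\;.
\end{equation}
By \eqref{e:v}, we can choose $M$ so that $\E\cL(0,0;M,0)\ge M(v-1/T)$.

\smallskip
\emph{Step 1: one block.} Fix $i$ and drop it from the notation. Divide the $i$th segment into $N/M$ blocks, the $j$th of which runs from $(t_j,x_j)$ to $(t_j+M,x_j+wM)$. In the frame moving with this block, the noise and the true potential are
\[
\tilde W^{(j)}(s,z)=\tilde W(t_j+s,x_j+ws+z)\;,\qquad V_j(s,z)=V(t_j+s,x_j+ws+z)\;.
\]
For any function of the noise, a superscript $(j)$ denotes its value at $\tilde W^{(j)}$. In particular, $V^{(j)}$ and $V_j$ are different fields.

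Subtracting a linear function maps bridges to bridges, so
\[
\cZ(t_j,x_j+z;t_j+M,x_j+wM+z')=P_M(wM+z'-z)\,\bE^{0,z}_{M,z'}\exp\int_0^M\bigl(V_j+\beta\xi_2^{(j)}\bigr)(s,X_s)\,ds\;.
\]
The average of $\log P_M(wM+z'-z)-\log P_M(z'-z)$ over $z,z'\in Q$ equals $-\frac12|w|^2M$. Jensen's inequality with respect to the polymer measures of the noise $\tilde W^{(j)}$ therefore gives
\begin{align*}
\cL(t_j,x_j;t_j+M,x_j+wM)&\ge\cL(0,0;M,0)^{(j)}-\tfrac12|w|^2M+\mu_M^{(j)}\langle V_j-V^{(j)}\rangle\\
&\ge Y^{(j)}-E_j\;,
\end{align*}
where, with $\underline V=V^{q,w,\eta}$,
\[
Y=\cL(0,0;M,0)-\tfrac12|w|^2M+\mu_M\langle\underline V-V\rangle\;,\qquad E_j=\mu^{(j)}_M\bigl\langle(\underline V^{(j)}-V_j)_+\bigr\rangle\;.
\]

\emph{Step 2: the error terms.} By \eqref{e:shear},
\[
\tilde A^{q'}(t_j+s,x_j+ws+z)=(A^{q'+w})^{(j)}(s,z)\;.
\]
Combine this with \eqref{e:geom}, Lemma~\ref{l:slope} and \eqref{e:hull}, noting that the size of the convex hull in \eqref{e:hull} is tight. We find that, for every fixed $(s,z)$, the variable $(\underline V^{(j)}-V_j)_+(s,z)$ tends to zero in $\P_N$-probability, uniformly in $j$.

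Let $n(s,\cdot)$ be the density of $X_s$ under $\mu_M$. Then
\[
E_j=\int_0^M\!\!\int(\underline V^{(j)}-V_j)_+\,n^{(j)}\,dz\,ds\;.
\]
Since $V_j\ge0$, the integrand is bounded by $(|\underline V|\,n)^{(j)}$. The law of this bound does not depend on $j$ or $N$, and $\E\iint|\underline V|\,n<\infty$ by Lemmas~\ref{l:animal} and~\ref{l:polymer}. Uniform integrability at fixed $(s,z)$, followed by dominated convergence in $(s,z)$, gives $\max_j\E_NE_j\to0$.

\smallskip
\emph{Step 3: summing the blocks.} The $\tilde W^{(j)}$ are successive translates by $(M,0)$ of one white noise, and $Y$ is integrable. By the ergodic theorem and Step 2,
\[
\frac1N\sum_j\bigl(Y^{(j)}-E_j\bigr)\to\frac{\E Y}M
\]
in $\P_N$-probability. Lemma~\ref{l:tilt} and the choice of $M$ show that, for the $i$th segment,
\[
\frac{\E Y}M\ge v-\frac1T+\frac g2|q_i|^2-\frac12|w_i|^2-\frac{C\beta}i\;.
\]
The constant $C$ does not depend on $\beta$. We now fix $\beta_0$ so that $C\beta_0\le c:=\frac14(g-\frac14)$. By \eqref{e:hardy}, the right-hand side is then at least $v-1/T+c/i$ for $i<T/2$. For $i\ge T/2$, it is at least $v-C/T$.

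It remains to join $(-N,0)$ to $(T_1N,\sqrt{T_1}Ne_1)$. Under $\P_N$, the field $\beta\xi_2$ is shifted by a function that is bounded by $|\sigma_1|\lambda$ and vanishes at positive times. Lemma~\ref{l:glue} thus shows that this piece contributes at least $-CT_1N$ with probability tending to one.

Adding all the pieces by \eqref{e:super}, we obtain with $\P_N$-probability tending to one
\[
\frac1N\cL(-N,0;TN,0)\ge v(T+1)+c\sum_{T_1\le i<T/2}\frac1i-CT_1\;.
\]
Since $T_1$ does not depend on $T$, it suffices to take $T$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tilt}]
Write $B=(u\cdot\partial_{u'})A^{u'}|_{u'=0}$. Taylor's formula gives
\[
\tfrac2g\bigl(V^{q,w,\eta}-V\bigr)=|q|^2+2q\cdot A^0+2A^0\cdot B+\mathcal R\;,
\]
where
\[
|\mathcal R|\le2|u|^2\int_0^1|A^0|\,|\partial_u^2A^{su}|\,ds+2|q||u|\int_0^1|\partial_uA^{su}|\,ds+2\eta\bigl(|A^0|+|q|\bigr)\bigl(1+S^{u,\eta}\bigr)\;.
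\]
By Lemma~\ref{l:animal} and since $|q|\le\beta$, one has $\|\Xi(\mathcal R)\|_2\le C\beta(|q|^2+|w|^2+\eta)$. Lemma~\ref{l:polymer} then bounds the contribution of $\mathcal R$ as required.

The two remaining random terms do not contribute. Reflecting the noise in space changes $A^u(t,x)$ into $-A^{-u}(t,-x)$. It therefore changes $A^0(t,x)$ into $-A^0(t,-x)$, while $B(t,x)$ and $V(t,x)$ become $B(t,-x)$ and $V(t,-x)$. Since $Q=-Q$, it maps $\mu_M$ to its image under $X\mapsto-X$. So $\mu_M\langle q\cdot A^0\rangle$ and $\mu_M\langle A^0\cdot B\rangle$ change sign under a transformation that preserves $\P$. They are integrable by Lemma~\ref{l:polymer}, and hence have mean zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:slope}]
We first describe the peak $f=Z(0,\cdot)$. Under $\P_N$, on the time interval $[-N,0]$, we have $\beta\xi_1=\beta\hat\xi_1+U$, where $\hat\xi_1$ is centred and $U=\lambda\,\rho*\1_{4Q}$. The function $U$ takes values in $[0,\lambda]$, equals $\lambda$ on $2Q$ and vanishes outside $6Q$. With $X$ a Brownian motion started from $y$,
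\[
f(y)=\bE\Bigl[Z(-N,X_N)\exp\Bigl(\int_0^N\bigl(U(X_s)+\beta\hat\xi_1(-s,X_s)\bigr)\,ds-\tfrac12\beta^2R(0)N\Bigr)\Bigr]\;.
\]
For $y\in Q$, the path stays in $2Q$ with probability at least $e^{-C_1N}$, where $C_1=C_1(d)$. Restricting to this event and using Jensen's inequality, we get
\[
\log\int_Qf\ge\bigl(\lambda-C_1-R(0)\bigr)N+\zeta+\zeta'\;.
\]
Here $\zeta$ is a centred Gaussian variable with variance at most $R(0)N$. The variable $\zeta'$ is an average of $\log Z(-N,\cdot)$ against a deterministic probability measure, so it is bounded in $L^1$. We set $\lambda=C_1+R(0)+3$, and obtain
\begin{equation}\label{e:peak}
\P_N\Bigl(\int_Qf\ge e^{2N}\Bigr)\to1\;.
\end{equation}
On the other hand,
\[
\E_Nf(y)=\bE\,e^{\int_0^NU(X_s)\,ds}\le1+e^{\lambda N}\,\bP(X\text{ hits }6Q\text{ before time }N)\;.
\]
We can therefore choose $C_0$, depending only on $d$ and $\lambda$, so that
\begin{equation}\label{e:outside}
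\E_Nf(y)\le2\qquad\text{for }|y|\ge C_0N\;.
\end{equation}

Now let $(t,x)$ be as in the statement, and write $\Theta_y=\Theta(y;t,x)$ and $q_y=(y-x)/t$. Then
\[
Z(t,x)=\int f(y)P_t(x-y)\Theta_y\,dy\;,\qquad\nabla Z(t,x)=\int f(y)P_t(x-y)\bigl(q_y\Theta_y+\nabla_x\Theta_y\bigr)\,dy\;.
\]
The variables $\Theta_y$ and $\tilde A^{q_y}$ are functions of $\tilde W$, and so are independent of $f$. By \eqref{e:outside} and Lemma~\ref{l:green}, the region $|y|>C_0N$ contributes to both integrals a quantity that is bounded in $L^1(\P_N)$.

For the remaining region, set
\[
\mathfrak m=\int_{|y|\le C_0N}f(y)P_t(x-y)\,dy\;,\qquad\pi(dy)=\mathfrak m^{-1}\1_{|y|\le C_0N}\,f(y)P_t(x-y)\,dy\;.
\]
Since $|x|^2\le2Nt$ and $t\le TN$, we have $P_t(x-y)\ge e^{-N-o(N)}$ for $y\in Q$. So $\mathfrak m\to\infty$ in probability by \eqref{e:peak}. Applying Lemma~\ref{l:green} conditionally on $f$, we conclude that
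\[
\frac{Z(t,x)}{\mathfrak m}=\int\Theta_y\,\pi(dy)+o(1)\;,\qquad\frac{\nabla Z(t,x)}{\mathfrak m}=\int\bigl(q_y+\tilde A^{q_y}(t,x)\bigr)\Theta_y\,\pi(dy)+o(1)\;,
\]
where the errors tend to zero in probability, uniformly in $(t,x)$.

The second integral is bounded in $L^1$. The first one stays away from zero in probability. Indeed, if it is smaller than $\eps/2$ then $\pi\{y:\Theta_y<\eps\}\ge\frac12$, and this has probability at most $2\P(\Theta(0;t,0)<\eps)$. Thus $\nabla\phi=\nabla Z/Z$ differs by $o(1)$ from the ratio of the two integrals. This ratio is a convex combination of the vectors $q_y+\tilde A^{q_y}(t,x)$ with $|y|\le C_0N$, as claimed.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{The law of large numbers}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
For $1\le s\le t-1$, we restrict the polymer to $Q$ at times $0$ and $s$. Jensen's inequality and Lemma~\ref{l:glue} then give
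\begin{equation}\label{e:lower}
h(t,0)\ge\inf_Qh_0+\cL(0,0;s,0)-C(t-s)-G\;,\qquad\|G\|_2\le C\sqrt{t-s}\;.
\end{equation}
With $s=\lfloor t\rfloor-1$, the lower bound follows from \eqref{e:kingman}.

For the upper bound, we first discard distant starting points. By H\"older's inequality, \eqref{e:path} and \eqref{e:cells}, the contribution of $|y|>Lt$ to $e^{h(t,0)}$ is at most
\[
\Bigl(\bE\,e^{3h_0(B_t)}\1_{|B_t|>Lt}\Bigr)^{1/3}\;e^{C(1+\Xi_t^2)t}\;\Bigl(\bE\,e^{3\beta\int\xi_2}\Bigr)^{1/3}\;,
\]
where $\Xi_t$ is the translate of $\Xi(V)$ by $(t,0)$. For large $L$ and $t$, the first factor is at most $e^{-L^2t/12}$. The last factor is at most $e^{Ct}$ with probability tending to one. Taking $L$ large, we can therefore make this contribution smaller than $e^{vt}$ with probability as close to one as we like.

Since $h_0\le o(t)$ on $\{|y|\le Lt\}$, it remains to bound
\[
I_t(x)=\int_{|y-x|\le Lt}\cZ(0,y;t,x)\,dy
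\]
at $x=0$. The field $I_t$ is stationary in $x$. By Markov's inequality for the Lebesgue measure on $Q$, it thus suffices to show that $\frac1t\log\int_QI_t\le v+o(1)$ in probability. We have
\[
\int_QI_t\le C(Lt)^d\max_{k\in\Z^d,\,|k|\le2Lt}J_k\;,\qquad J_k=\int_Q\int_{k+Q}\cZ(0,y;t,x)\,dy\,dx\;.
\]

Fix $\eps\in(0,1)$ and set $n=\lceil(1+\eps)t\rceil+1$. There is a finite set of velocities, independent of $t$, such that each $k$ as above satisfies $|k-nw|\le\eps t$ for some $w$ in this set. We use Lemma~\ref{l:glue} to join $(t+1-n,nw)$ to $(0,k)$, and $(t,0)$ to $(t+1,0)$. This gives, for large $t$,
\[
\cL(t+1-n,nw;t+1,0)\ge\log J_k-C\eps t-G_k\;,\qquad\|G_k\|_p\le C\sqrt t\;.
\]
Taking $p>2d$ shows that $\max_kG_k=o(t)$ in probability. The left-hand side has the law of $\cL(0,0;n,-nw)$. By \eqref{e:kingman}, it is at most $(v+\eps)n$ for each of the finitely many $w$, with probability tending to one. Hence $\max_k\log J_k\le(v+C\eps)t$ with probability tending to one, and $\eps$ was arbitrary.
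\end{proof}

\subsection{Upper tails and typical behaviour}

Write $\P_N^{s,k}$ for the translate of $\P_N$ in which the noise is shifted on $[s,s+N]\times(k+4Q)$. It coincides with $\P$ on $\cF_s$. By stationarity, Theorem~\ref{t:amp} states that, uniformly in $s$ and $k$,
\begin{equation}\label{e:ampshift}
\P_N^{s,k}\Bigl(\cL\bigl(s,k;s+(T+1)N,k\bigr)\ge v(T+1)N+KN\Bigr)\to1\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Fix $K>\max(3,2\kappa/\eps)$, and let $T$ and $M$ be given by Theorem~\ref{t:amp}. Let $N$ be the largest multiple of $M$ with $(T+1)N\le t-1$, and set $\delta=K/(2T+2)$. We apply \eqref{e:lower} with $s=(T+1)N$, so that $t-s$ stays bounded. Together with \eqref{e:ampshift}, this shows that
\[
h(t,0)\ge vt+(K-1)N\ge(v+\delta)t
\]
with $\P_N^{0,0}$-probability tending to one.

By the Cauchy--Schwarz inequality and \eqref{e:cost}, an event with $\P_N^{0,0}$-probability at least $\frac12$ has $\P$-probability at least $\frac14e^{-\kappa N}$. Since $\kappa N\le2\kappa\delta t/K$ and $2\kappa/K<\eps$, the tail bound follows. Taking $\eps=\gamma/2$ gives $\E\,e^{\gamma(h(t,0)-vt)}\ge e^{\gamma\delta t/2}$ for large $t$.
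\end{proof}

For Theorem~\ref{t:typical}, we use the fact that a peak of logarithmic height, planted at a uniformly chosen site, is statistically undetectable. This is the classical second moment argument of signal detection; see \cite{Ing}.

\begin{proof}[Proof of Theorem~\ref{t:typical}]
Let $T$ and $M$ be given by Theorem~\ref{t:amp} for the constant $K'=2\kappa(2K+1)$. Choose $N\in M\N$ with $N=\frac1{2\kappa}\log t+O(1)$, and set $t'=t+1+(T+1)N$. Write $\P^k=\P_N^{t+1,k}$ and $L_k=d\P^k/d\P$.

The variables $L_k$ and $L_{k'}$ are independent when $|k-k'|_\infty\ge4$, and $\E L_k^2=e^{\kappa N}=O(\sqrt t)$. Hence
\[
\E\Bigl(\frac1{|\Lambda_t|}\sum_{k\in\Lambda_t}L_k-1\Bigr)^2=O\Bigl(\frac{\sqrt t}{|\Lambda_t|}\Bigr)\to0\;.
\]
So the total variation distance between $\P$ and $|\Lambda_t|^{-1}\sum_{k\in\Lambda_t}\P^k$ tends to zero.

Restrict the polymer to $k+Q$ at times $t$ and $t+1$. By Lemma~\ref{l:glue} and Jensen's inequality,
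\[
\log m_{t'}(k)\ge\log m_t(k)+\cL(t+1,k;t',k)-v(T+1)N-C-G\;,
\]
where $G$ is bounded in $L^2(\P^k)$. Since $K'N=(2K+1)\log t+O(1)$, it follows from \eqref{e:ampshift} that
\[
m_{t'}(k)\ge t^{2K+\frac12}\,m_t(k)
\]
with $\P^k$-probability tending to one, uniformly in $k$.

The event $\{m_t(k)\ge t^{-K}\}$ has the same probability under $\P^k$ as under $\P$. Moreover $\Lambda_t\subset\Lambda_{t'}$, and $t^{K+1/2}\ge(t')^K$ for large $t$. Therefore
\begin{align*}
\P\Bigl(\max_{k\in\Lambda_{t'}}m_{t'}(k)\ge(t')^K\Bigr)&\ge\frac1{|\Lambda_t|}\sum_{k\in\Lambda_t}\P^k\bigl(m_{t'}(k)\ge(t')^K\bigr)-o(1)\\
&\ge\frac1{|\Lambda_t|}\sum_{k\in\Lambda_t}\P\bigl(m_t(k)\ge t^{-K}\bigr)-o(1)\;,
\end{align*}
which proves \eqref{e:typical}. The last assertion of the theorem follows by applying \eqref{e:typical} with $K+1$ in place of $K$.
\end{proof}

\end{document}
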